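\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}

\begin{document}

\title{An elementary proof of the singular asymptotics for the Clarkson-McLeod
solutions of the fourth Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Xia, Xu and Zhao on the singular
asymptotics as $x\to-\infty$, with connection formulas, of the Clarkson-McLeod
solutions of the fourth Painlev\'e equation. No Riemann-Hilbert problem is used.
In suitable variables the equation is a perturbed harmonic oscillator, also
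across its poles, and one averaging step gives the asymptotic form and the error
term. The constants are identified through a single ratio of Wronskians, of which
only limiting values are needed. The resulting estimate is uniform up to and
including the poles.
\end{abstract}

\section{Introduction and statement of results}

Let $\alpha\in\mathbb R$ and consider the fourth Painlev\'e (PIV) equation with
second parameter $\beta=0$,
\begin{equation}\label{PIV}
q''=\frac{(q')^2}{2q}+\frac32q^3+4xq^2+(2x^2-4\alpha)q .
\end{equation}
By the work of Bassom, Clarkson, Hicks and McLeod \cite{BCHM,CM}, its real
solutions that decay at $+\infty$ satisfy
\begin{equation}\label{plus}
q(x;\kappa)\sim\kappa D_{\alpha-\frac12}^2(\sqrt2\,x),\qquad x\to+\infty,
\end{equation}
where $\kappa\in\mathbb R$ and $D_\nu$ is the parabolic cylinder function. They
are called the \emph{Clarkson-McLeod solutions}.

Clarkson and McLeod \cite{CM} conjectured that the behavior on the negative axis
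changes at
\[
\kappa^*=\frac1{\sqrt\pi\,\Gamma(\alpha+\frac12)} .
\]
For $\alpha-\frac12\notin\mathbb Z$ they predicted oscillation about $-2x/3$ when
$0<\kappa<\kappa^*$, the behavior $q\sim-2x$ when $\kappa=\kappa^*$, and a real
pole when $\kappa>\kappa^*$. The oscillatory case was treated by Abdullayev
\cite{Ab}, Its and Kapaev \cite{IK}, and Wong and Zhang \cite{WZ}. The case with
poles was settled by Xia, Xu and Zhao \cite{XXZ}, who returned to all three cases
in \cite{XXZ2}. Our purpose is to give a simpler proof of the main theorem of
\cite{XXZ}, which reads as follows.

\begin{thm}\label{thm}
Let $\alpha\in\mathbb R$ with $\alpha-\frac12\notin\mathbb Z$, and let
$q(x;\kappa)$ be a real solution of \eqref{PIV} that satisfies \eqref{plus} with
$\kappa(\kappa-\kappa^*)>0$. Put
\begin{equation}\label{conn}
\begin{gathered}
\rho=1-\frac{2\pi^{3/2}}{e^{\pi i\alpha}\Gamma(\frac12-\alpha)}\,\kappa,\qquad
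b=-\frac1{2\pi}\ln(|\rho|^2-1),\\
\psi=-\frac{2\pi}3\alpha-\arg\Gamma\Big(\frac12-ib\Big)-\arg\rho,\qquad
\vartheta(x)=\frac{x^2}{\sqrt3}-b\ln(2\sqrt3\,x^2)+\psi .
\end{gathered}
\end{equation}
Then
\begin{equation}\label{main}
q(x;\kappa)=-\frac23x+\frac{2x}{2\cos\vartheta(x)+1}+O\Big(\frac1x\Big),
\qquad x\to-\infty,
\end{equation}
uniformly away from the singularities of the right-hand side, that is, for
$|2\cos\vartheta+1|\ge\varepsilon$ with any fixed $\varepsilon>0$.
\end{thm}

\begin{rem}
We shall prove the stronger estimate
\begin{equation}\label{strong}
\frac{2x}{q(x;\kappa)+\frac23x}=2\cos\vartheta(x)+1+O(x^{-2}),\qquad x\to-\infty,
\end{equation}
in which no $x$ is excluded. By the reflection formula,
$|\rho|^2-1=4\pi^3\kappa(\kappa-\kappa^*)/\Gamma(\frac12-\alpha)^2$, so the
hypotheses give $|\rho|>1$. They are used in no other way. Hence the proof also
covers $\alpha=-\frac12,-\frac32,\dots$ with $\kappa\ne0$, a case obtained in
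\cite{XXZ2}.
\end{rem}

The location of the poles, also found in \cite{XXZ}, can be read off from
\eqref{strong}.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm}, the large negative poles of $q(x;\kappa)$
are simple and form two infinite sequences
\begin{equation}\label{poles}
a_n^\pm=-(2\pi)^{\frac12}3^{\frac14}\left[\sqrt n
+\frac{b\ln(12\pi n)-\psi\pm\frac{2\pi}3}{4\pi\sqrt n}
+O\Big(\frac{\ln^2n}{n^{3/2}}\Big)\right],\qquad n\to\infty .
\end{equation}
\end{corollary}

The proofs in \cite{XXZ,XXZ2} start from the Riemann-Hilbert problem and the
monodromy data found in \cite{IK}, and apply the Deift-Zhou method. They require a
$g$-function, several contour deformations, a global parametrix with extra poles
in the manner of Bothner and Its \cite{BI}, and five local parametrices of Airy,
Bessel and parabolic cylinder type. The proof below needs none of these, nor any
result of \cite{IK}. We take as known only that solutions of \eqref{PIV} are
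meromorphic in $\mathbb C$ \cite{GLS}, the classical local theory of linear
differential equations, and standard formulas for $D_\nu$ and $\Gamma$.

The simplification comes from separating the error term from the constants. The
error term is obtained from the nonlinear equation alone, by averaging. The linear
problem is therefore needed only up to $o(1)$, and only at zeros of $q$, where it
is an explicit scalar equation. The four solutions of that equation which matter
are all reached along straight rays from one double turning point, so the other
turning point and the origin need no analysis.

The general ideas have a long history. The linear problem is that of Garnier
\cite{Gar} and Jimbo and Miwa \cite{JM}. Computing monodromy data at a double
turning point is the classical isomonodromy method \cite{FIKN}; see \cite{BCLM},
\cite{WZ} for the oscillatory Clarkson-McLeod solutions, and \cite{Kap96,Kap98}
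for other solutions of PIV. Kitaev \cite{Kit} justified such computations by means
of the injectivity of the monodromy map, and our proof of injectivity is the
Liouville argument familiar from Bakken \cite{Bak}. The reduction of the linear
problem at zeros and poles of a PIV transcendent was exploited by Masoero and
Roffelsen \cite{MR}. Adiabatic invariants in regions with poles were used for the
first Painlev\'e equation by Costin, Costin and Huang \cite{CCH}, and correcting
the Hamiltonian so that it stays finite at poles is a device from proofs of the
Painlev\'e property \cite{GLS}.

Section \ref{sec:lin} introduces a first integral $\sigma$ and shows that it
determines a real solution. In Section \ref{sec:asy} we evaluate $\sigma$ for
$q(x;\kappa)$, and we analyze a sequence of comparison solutions. Theorem
\ref{thm} and Corollary \ref{cor} are deduced in Section \ref{sec:proof}. The
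Appendix contains the formulas for $D_\nu$ and the Liouville-Green lemma that we
use.

\section{Linear problem for the PIV equation}\label{sec:lin}

\subsection{Lax pair and a first integral}

Put $\nu=\alpha-\frac12$ and
$U(\lambda)=\lambda\big(\frac1{16}(\lambda+2x)^2-\frac\alpha2\big)$. With $p=q'/4$
and $r=p^2/q$, equation \eqref{PIV} becomes
\begin{equation}\label{sys}
q_x=4p,\qquad p_x=2r+2qU'(q),\qquad r_x=4pU'(q),\qquad p^2=qr .
\end{equation}
The last relation is preserved by the first three. The functions $p$ and $r$ are
holomorphic wherever $q$ is. Let
\[
U_1=\frac{U(\lambda)-U(q)}{\lambda-q},\qquad U_2=\frac{\lambda+2q+4x}{16},
\]
and consider, for $Y=(y,z)^T$, the equation
\begin{equation}\label{lax}
Y_\lambda=AY,\qquad
A=\begin{pmatrix}0&1\\U_1&0\end{pmatrix}+\frac J\lambda,\qquad
J=\begin{pmatrix}p&-q\\r&-p\end{pmatrix}.
\end{equation}
As a polynomial in $\lambda,q,x$, the function $U_1$ satisfies
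$U_1=U'(q)+(\lambda-q)U_2$, $\partial_qU_1=U_2$ and
$\partial_xU_1=2\partial_\lambda(\lambda U_2)$. Using these identities one checks
entry by entry that \eqref{sys} implies
\begin{equation}\label{compat}
A_x-B_\lambda=BA-AB,\qquad
B=2\begin{pmatrix}0&1\\U'(q)+\lambda U_2&0\end{pmatrix}.
\end{equation}
Eliminating $z=(\lambda y_\lambda-py)/(\lambda-q)$ from \eqref{lax} and putting
$w=(1-q/\lambda)^{-1/2}y$, we get
\begin{equation}\label{scalar}
w_{\lambda\lambda}=Vw,\qquad
V=\frac{(\lambda+2x)^2}{16}-\frac\alpha2+\frac{r-U(q)}\lambda
-\frac p{\lambda(\lambda-q)}+\frac{q(4\lambda-q)}{4\lambda^2(\lambda-q)^2}.
\end{equation}
For two solutions, the determinant
$[Y,\tilde Y]=y\tilde z-z\tilde y=w\tilde w_\lambda-w_\lambda\tilde w$ does not
depend on $\lambda$. All solutions are regarded as functions on the Riemann
surface of $\ln\lambda$.

\paragraph{Behavior at infinity.}
Let $\zeta=(\lambda+2x)/\sqrt2$, with $\arg\zeta-\arg\lambda\to0$ at infinity. By
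the theory of irregular singular points \cite{Was,FIKN}, for each $k\in\mathbb Z$
there is a unique solution $Y_k=(y_k,z_k)^T$ with
\begin{equation}\label{can}
y_k=\zeta^{-1/2}\big(\zeta^\alpha e^{-\zeta^2/4}\big)^{(-1)^k}
\big(1+O(\lambda^{-1})\big),\qquad
\lambda\to\infty,\quad \Big|\arg\lambda-\frac{k\pi}2\Big|\le\frac{5\pi}8 .
\end{equation}
It is holomorphic in $(x,q,p,r)$, and \eqref{can} is locally uniform in these
parameters and may be differentiated. It follows that
$[Y_k,Y_{k\pm1}]=(-1)^k/\sqrt2$. Hence there are constants $s_k$, the Stokes
multipliers, with
\begin{equation}\label{stokes}
Y_{k+1}=Y_{k-1}+s_kY_k .
\end{equation}
We define
\begin{equation}\label{sigma}
\sigma=\frac{[Y_{-1},Y_2]}{[Y_1,Y_2]}=1+s_0s_1 .
\end{equation}
For real $(x,q,p,r)$ we have $Y_{-k}(\lambda)=\overline{Y_k(\bar\lambda)}$, so that
$s_{-k}=-\bar s_k$ and $\bar\sigma=1+s_0s_{-1}$.

\emph{The number $\sigma$ is constant along each solution of \eqref{sys}.} Indeed,
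by \eqref{compat} the vector $\partial_xY_k-BY_k$ solves \eqref{lax}. By
\eqref{can} its first component is
$\partial_xy_k-2z_k=\big((-1)^kq/2+O(\lambda^{-1})\big)y_k$, so the vector equals
$\frac12(-1)^kqY_k$. Since $B$ is traceless, both determinants in \eqref{sigma}
are locally constant in $x$. The complement of the poles of $q$ in $\mathbb C$ is
connected, so they are constant. We write $\sigma(q)$ for the value of $\sigma$.

\paragraph{Behavior at the origin.}
Choose $\mathbf u=(u_1,u_2)^T$ with $(q,p,r)=(u_1^2,u_1u_2,u_2^2)$. Then
$Jc=[c,\mathbf u]\mathbf u$ for every vector $c$, and $J^2=0$. Thus \eqref{lax}
has a fundamental matrix $\Phi(\lambda)(I+J\ln\lambda)$ with $\Phi$ entire,
$\Phi(0)=I$ and $\det\Phi=1$. The solution $Y_*=\Phi\mathbf u$ is entire, and the
monodromy operator $(MY)(\lambda)=Y(\lambda e^{2\pi i})$ is
\begin{equation}\label{mon}
MY=Y+2\pi i\,[Y,Y_*]\,Y_* .
\end{equation}
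In particular $(M-I)^2=0$ and $\det M=1$.

\subsection{Uniqueness}

\begin{lem}\label{lem:unique}
If $q$ and $\tilde q$ are real solutions with $\sigma(q)=\sigma(\tilde q)=\sigma$
and $|\sigma|\ne1$, then $q=\tilde q$.
\end{lem}

\begin{proof}
Fix a real $x$ which is a pole of neither solution. Since $\sigma\neq1$, both
$s_0$ and $\tilde s_0$ are nonzero. Multiply the $\tilde Y_k$ with even $k$ by
$\tilde s_0/s_0$. As $s_0s_{\pm1}=\tilde s_0\tilde s_{\pm1}$, the two families
then satisfy \eqref{stokes} with the same coefficients for $k=0,\pm1$. These
relations give
\[
s_0[Y_2,Y_{-2}]=(1-|\sigma|^2)[Y_0,Y_1]\ne0,
\]
so $Y_2,Y_{-2}$ form a basis. By \eqref{can}, $MY_2=e^{2\pi i\nu}Y_{-2}$. Together
with $M^2=2M-I$, this determines the matrix of $M$ in that basis. The same holds
for $\tilde q$. Consequently $(Y_0,Y_1)$ and $(\tilde Y_0,\tilde Y_1)$ have the
same monodromy matrix, of determinant one, and
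\[
\Delta=y_0\tilde y_1-y_1\tilde y_0
\]
is single-valued on $\mathbb C\setminus\{0\}$. It is $O(\ln^2|\lambda|)$ at the
origin, hence entire. For $k=-2,\dots,1$, \eqref{stokes} and \eqref{can} give
\[
(-1)^k\Delta=y_k\tilde y_{k+1}-y_{k+1}\tilde y_k=O(\lambda^{-1}),\qquad
\frac{k\pi}2\le\arg\lambda\le\frac{(k+1)\pi}2 .
\]
So $\Delta\equiv0$, that is, $y_1/y_0=\tilde y_1/\tilde y_0$. Taking Schwarzian
derivatives, we get $V=\tilde V$. Finally, $V$ determines $q$: its only nonzero
pole is $\lambda=q$ if $q\ne0$, and it has no such pole if $q=0$.
\end{proof}

\section{Asymptotic analysis}\label{sec:asy}

\subsection{The first integral of the Clarkson-McLeod solution}

\begin{lem}\label{lem:plus}
If $q$ satisfies \eqref{plus} with $\kappa\ne0$, then
$\sigma(q)=-e^{2\pi i\alpha}\rho$.
\end{lem}

\begin{proof}
Let $x\to+\infty$, and write $f\lesssim g$ for $|f|\le e^{O(x)}g$. We have $q=u^2$
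with $u\sim\sqrt\kappa\,D_\nu(\sqrt2x)$, where $\sqrt\kappa$ may be imaginary, and
\[
u''-(x^2-2\alpha)u=2xu^3+\tfrac34u^5\lesssim e^{-3x^2/2}.
\]
Variation of constants, with integrals taken from $+\infty$, shows that
\begin{equation}\label{u}
u-\sqrt\kappa\,D_\nu(\sqrt2x)\ \text{ and its derivative are }\lesssim e^{-3x^2/2}.
\end{equation}
In particular $q,p,r\lesssim e^{-x^2}$. We take $\mathbf u=(u,u'/2)^T$.

For $q=p=r=0$, equation \eqref{scalar} is Weber's equation
$w_{\zeta\zeta}=(\zeta^2/4-\alpha)w$. By \eqref{Dasy}, its solutions with the
behavior \eqref{can} are
\[
d_0=D_\nu(\zeta),\qquad d_{\pm1}=e^{\mp\pi i(\nu+1)/2}D_{-\nu-1}(\mp i\zeta),
\qquad d_2=e^{\pi i\nu}D_\nu(-\zeta).
\]
Let $Z_k=(d_k,\partial_\lambda d_k)^T$. We claim that at $\zeta=0$, that is, at
$\lambda=-2x$,
\begin{equation}\label{limits}
Y_1\to Z_1,\qquad Y_2\to Z_2,\qquad Y_{-1}\to Z_{-1},\qquad
Y_*\to\sqrt\kappa\,Z_0,
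\end{equation}
where $\arg\lambda=\pi$ for $Y_1$ and $Y_2$, and $\arg\lambda=-\pi$ for $Y_{-1}$.

For $\Re\zeta\le0$ we have $|\lambda|^2\ge2|\zeta|^2+4x^2$, so
$2V=\zeta^2/4-\alpha+o(1)/(1+|\zeta|)$ uniformly there. The first three limits
follow from Lemma \ref{lem:LG}, applied on the ray $\arg\zeta=k\pi/2$ with
$S=(-1)^k(\zeta^2/4-\alpha\ln\zeta)$.

For the fourth limit, work on $-2x\le\lambda\le0$ with the norm
$\|Y\|=\max(|y|,2|z|/x)$. Write $A=A_0+A_1+J/\lambda$, where $A_0$ is the value of
$A$ for $q=p=r=0$. Then $\|A_0\|\le x/2+|\alpha|/x$ and
$\|A_1\|,\|J\|\lesssim e^{-x^2}$. Let $N_0(\lambda)$ and $N_1(\lambda)$ be the
maxima of $\|Y_*\|$ and $\|\partial_\lambda Y_*\|$ on $[\lambda,0]$. Since
$JY_*(0)=0$, we have $\|JY_*/\lambda\|\le\|J\|N_1$. So \eqref{lax} gives
$N_1\le(x/2+1)N_0$ for large $x$, and Gronwall's inequality gives
$N_0,N_1\lesssim e^{-x^2/2+x|\lambda|/2}$. Therefore
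\[
\|\partial_\lambda Y_*-A_0Y_*\|\lesssim e^{-3x^2/2+x|\lambda|/2}.
\]
By \eqref{u}, $\|Y_*-\sqrt\kappa Z_0\|\lesssim e^{-3x^2/2}$ at $\lambda=0$. As
$\partial_\lambda Z_0=A_0Z_0$, a second use of Gronwall's inequality gives
$\|Y_*-\sqrt\kappa Z_0\|\lesssim e^{-x^2/2}$ at $\lambda=-2x$. This proves
\eqref{limits}.

By \eqref{W}, the Wronskians with respect to $\zeta$ are
\[
W(d_0,d_{-1})=W(d_2,d_1)=1,\qquad W(d_2,d_{-1})=e^{2\pi i\nu},\qquad
W(d_0,d_2)=\frac{\sqrt{2\pi}\,e^{\pi i\nu}}{\Gamma(-\nu)},
\]
and $[Z_k,Z_l]=W(d_k,d_l)/\sqrt2$. By \eqref{mon} and \eqref{limits}, the value of
$Y_{-1}$ at $\lambda=2xe^{\pi i}$ tends to $Z_{-1}-\sqrt2\,\pi i\kappa Z_0$.
Evaluating \eqref{sigma} at this point, we obtain
\[
\sigma(q)=e^{2\pi i\nu}+\frac{2\pi^{3/2}i\,e^{\pi i\nu}}{\Gamma(-\nu)}\,\kappa
=-e^{2\pi i\alpha}\rho .\qedhere
\]
\end{proof}

\subsection{Comparison solutions and averaging}

From now on $b$, $\psi$ and $\vartheta$ are given by \eqref{conn}. For large
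integers $j$, let $x_j$ be the large negative root of $\vartheta(x_j)=2\pi j$. Let
$q_j$ be the real solution of \eqref{sys} with
\begin{equation}\label{data}
q=p=0,\qquad r=\frac2{27}x^3-\frac{\alpha+\sqrt3\,b}3\,x\qquad\text{at }x=x_j .
\end{equation}

Introduce new variables $t,\delta,P,H$ by
\[
x=-3\sqrt t,\qquad q=2\sqrt t\,(1+\delta),\qquad p=tP,\qquad
r=\frac{t^{3/2}}2\Big(\delta^3-3\delta^2-\frac{2\alpha\delta+H}t\Big).
\]
Then $U'(q)=\frac34t\,\delta(\delta-2)-\frac\alpha2$. With a dot denoting $d/dt$,
the system \eqref{sys} becomes
\begin{gather*}
\dot\delta=-3P-\frac{1+\delta}{2t},\qquad
\dot P=-6\delta^3+9\delta^2+9\delta+\frac{3H+6\alpha(1+2\delta)-2P}{2t},\\
\dot H=-3\delta(\delta-1)+\frac{2\alpha-H}{2t},\qquad
P^2=(1+\delta)\Big(\delta^3-3\delta^2-\frac{2\alpha\delta+H}t\Big).
\end{gather*}
To pass through the poles we put
\begin{equation}\label{vmh}
v=\frac1\delta,\qquad m=\frac P{\delta^2},\qquad h=H-\frac P\delta,\qquad
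X=1+3v .
\end{equation}
Differentiate, eliminate $P^2$, and use $Hv=hv+m$. The result is the
\emph{polynomial} system
\begin{equation}\label{poly}
\begin{aligned}
\dot v&=3m+\frac{v(1+v)}{2t},\\
\dot m&=-3X+\frac vt\Big(m-3\alpha(2+3v)-\frac32(3+4v)(hv+m)\Big),\\
\dot h&=\frac1t\Big((\alpha+m)X+\frac h6(2X^2-X-4)\Big),
\end{aligned}
\end{equation}
together with the constraint
\begin{equation}\label{ellipse}
X^2+3m^2=4-\frac{3v^2(1+v)(2\alpha+hv+m)}t .
\end{equation}
These are identities between meromorphic functions of $t$, so they also hold at
the poles of $q$. The data \eqref{data} say that $v=-1$, $m=0$ and $h=-2\sqrt3\,b$
at $t_j=x_j^2/9$.

\begin{lem}\label{lem:avg}
There is a $t_*$, independent of $j$, such that the solution $q_j$ satisfies
\begin{equation}\label{avg}
1+3v=-2\cos\vartheta+O(t^{-1}),\qquad \sqrt3\,m=2\sin\vartheta+O(t^{-1}),\qquad
h=-2\sqrt3\,b+O(t^{-1})
\end{equation}
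for $t_*\le t\le t_j$, uniformly in $j$.
\end{lem}

\begin{proof}
Write $X=-a\cos\phi$ and $\sqrt3\,m=a\sin\phi$, with $a=2$ and
$\phi=\vartheta=2\pi j$ at $t_j$. Follow the solution backwards from $t_j$ as long
as
\begin{equation}\label{boot}
1\le a\le3,\qquad |h+2\sqrt3\,b|\le1,\qquad t\ge t_*,
\end{equation}
where $t_*$ is large. The implied constants below depend only on $\alpha$ and $b$.
By \eqref{ellipse}, $a=2+O(t^{-1})$. By \eqref{poly},
\[
a^2\dot\phi=\sqrt3\,(3m\dot v-X\dot m)
=3\sqrt3\,a^2+\frac{\sqrt3}t\Big(\alpha X(X^2-1)
+\frac h{18}X(X-1)^2(4X+5)+m\,\Pi(X)\Big)
\]
for some polynomial $\Pi$. On the circle $a=2$ the mean values of $X^2$ and $X^4$
are $2$ and $6$, while odd powers of $X$ and the products $mX^n$ have mean zero.
So $2X^2-X-4$ has mean $0$, and $X(X-1)^2(4X+5)=4X^4-3X^3-6X^2+5X$ has mean $12$.
Hence
\[
\dot h=\frac{F_1(\phi,h)}t+O(t^{-2}),\qquad
\dot\phi=3\sqrt3+\frac h{2\sqrt3\,t}+\frac{F_2(\phi,h)}t+O(t^{-2}),
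\]
where $F_1,F_2$ are trigonometric polynomials in $\phi$ of mean zero, with
coefficients affine in $h$. If $\hat F_l$ is the $\phi$-primitive of $F_l$ with
mean zero, then
\[
\frac d{dt}\frac{\hat F_l(\phi,h)}t=3\sqrt3\,\frac{F_l(\phi,h)}t+O(t^{-2}).
\]
Thus the integral of $F_l/t$ over $[t,t_j]$ is $O(t^{-1})$. This gives first
$h=-2\sqrt3\,b+O(t^{-1})$. Since $\dot\vartheta=3\sqrt3-b/t$, it then gives
$\phi=\vartheta+O(t^{-1})$. If $t_*$ is large enough, the bounds on $a$ and $h$ in
\eqref{boot} are therefore never attained, and the estimates hold down to $t_*$.
\end{proof}

\subsection{The first integral of the comparison solutions}

\begin{lem}\label{lem:minus}
As $j\to\infty$, $\sigma(q_j)\to-e^{2\pi i\alpha}\rho$.
\end{lem}

\begin{proof}
We evaluate $\sigma(q_j)$ at $x=x_j$, $t=t_j$, where $w=y$. Put
$\lambda=2\sqrt t\,\mu$, so that $\zeta=\sqrt{2t}\,(\mu-3)$. By \eqref{data},
equation \eqref{scalar} reads
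\begin{equation}\label{mu}
y_{\mu\mu}=-\Big(t^2\,\frac{(\mu-1)^2(4-\mu)}\mu
+2t\,\frac{\alpha(\mu-1)-\sqrt3\,b}\mu\Big)y=-\big(t^2G'^2+2tG'L'\big)y .
\end{equation}
Here, for $\Im\mu>0$ and $\mu=2-2\cos\omega$ with $0<\Re\omega<\pi$,
\[
G=\frac{3\sqrt3-\mu^{1/2}(4-\mu)^{3/2}}2,\qquad
L=\alpha\Big(\omega-\frac\pi3\Big)
-b\ln\frac{\sin(\frac\omega2-\frac\pi6)}{\sin(\frac\omega2+\frac\pi6)},
\]
with principal branches. Indeed, $G'=\sqrt3\,(\mu-1)g_1$ and $L'=g_2/(\mu-1)$,
where
\[
g_1=\sqrt{\frac{4-\mu}{3\mu}},\qquad
g_2=\frac{\alpha(\mu-1)-\sqrt3\,b}{\sqrt{\mu(4-\mu)}} .
\]
As $\mu\to1$,
\begin{equation}\label{near}
G\sim\frac{\sqrt3}2(\mu-1)^2,\qquad L=-b\ln\frac{\mu-1}3+o(1).
\end{equation}
As $\mu\to\infty$ we have $\omega=\pi+i\ln\mu+o(1)$, and the quotient of sines
tends to $e^{\pi i/3}$. Therefore
\begin{equation}\label{far}
iG=\frac{(\mu-3)^2-3}2+\frac{3\sqrt3}2\,i+o(1),\qquad
iL=-\alpha\ln\mu+\frac{2\pi i\alpha}3+\frac{\pi b}3+o(1).
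\end{equation}

Now put
\[
\xi=(2\sqrt3\,t)^{1/2}(\mu-1),\qquad K=tG+L-\frac b2\ln(2\sqrt3\,x^2).
\]
Then $K_\xi=\xi g_1/2+g_2/\xi$, and \eqref{mu} becomes
$y_{\xi\xi}=(-K_\xi^2+g_2^2/\xi^2)y$. As $j\to\infty$ with $\xi$ bounded, this
equation tends to $y_{\xi\xi}=(b-\xi^2/4)y$. Moreover
$K\to\xi^2/4-b\ln\xi$ by \eqref{near}, and $K_\xi\to\xi/2-b/\xi$.

For $k=1,2$, consider the ray $\arg\xi=\gamma_k=k\pi/2-\pi/8$, along which $y_k$
decays by \eqref{can}. We apply Lemma \ref{lem:LG} on this ray with
$S=(-1)^kiK$. In the sector $\pi/16\le\arg(\mu-1)\le15\pi/16$ the functions $g_1$,
$1/g_1$, $g_2$ are bounded, and $-\pi/2<\arg g_1<0$. On both rays
\[
e^{i\gamma_k}S_\xi=\tfrac12e^{\pi i/4}|\xi|\,g_1+O(\xi^{-1}),
\]
which gives the first bound in \eqref{hyp}. The bounds on the derivatives follow
from $K_\xi=O(\xi)$ in the sector and Cauchy's estimates, and
$F-f^2=g_2^2/\xi^2$. So the lemma applies.

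For $k=1$ it provides a solution asymptotic to $(2K_\xi)^{-1/2}e^{iK}$. Let
$\xi\to\infty$ with $j$ fixed. Then $g_1\to-i/\sqrt3$, and \eqref{far} together
with $\vartheta(x_j)=2\pi j$ gives
\[
(2K_\xi)^{-1/2}e^{iK}\sim
c_j\,e^{i\chi+\pi i/4}\,\zeta^{-\alpha-1/2}e^{\zeta^2/4},\qquad
\chi=\frac{2\pi\alpha}3-\frac\psi2,
\]
with a \emph{real} constant $c_j\neq0$. So this solution is
$c_je^{i\chi+\pi i/4}y_1$. Its limit as $j\to\infty$ is the solution of the
limiting equation that is asymptotic to $\xi^{-1/2-ib}e^{i\xi^2/4}$, namely
$e^{\pi b/4-\pi i/8}D_{-1/2-ib}(\eta)$ with $\eta=e^{-\pi i/4}\xi$. The limit of
$y_{-1}$ follows by complex conjugation. For $k=2$ the normalization is
irrelevant, and we only use that the limit is nonzero and decays along the ray.
Thus, for suitable real $c_j'$ and complex $c_j''$, the values and first
derivatives at $\xi=0$ converge as follows:
\begin{gather*}
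c_j'y_1\to e^{-i\chi-3\pi i/8}D_{-1/2-ib}(\eta),\qquad
c_j'y_{-1}\to e^{i\chi+3\pi i/8}D_{-1/2+ib}(i\eta),\\
c_j''y_2\to D_{-1/2+ib}(-i\eta).
\end{gather*}
The constants cancel in \eqref{sigma}, and \eqref{W} yields
\[
\sigma(q_j)\to e^{2i\chi+3\pi i/4}\,
\frac{i\sqrt{2\pi}/\Gamma(\frac12-ib)}{e^{\pi i/4+\pi b/2}}
=-e^{2i\chi}\,\frac{\sqrt{2\pi}\,e^{-\pi b/2}}{\Gamma(\frac12-ib)} .
\]
Since $|\Gamma(\frac12-ib)|^2=\pi/\cosh\pi b$, the squared modulus of this limit
is $1+e^{-2\pi b}=|\rho|^2$. By \eqref{conn},
$2\chi-\arg\Gamma(\frac12-ib)=2\pi\alpha+\arg\rho$. Hence the limit is
$-e^{2\pi i\alpha}\rho$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm}}

Fix a large $j_0$. By Lemma \ref{lem:avg}, the triples $(v,m,h)$ of the solutions
$q_j$, $j\ge j_0$, are bounded at $t_{j_0}$, and $v$ is close to $-1$ there. Pass
to a subsequence along which they converge. Then the values of $(q,p,r)$ at
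$x_{j_0}$ converge as well, and their limit is the initial value of a real
solution $\tilde q$ of \eqref{sys}. By continuous dependence for the system
\eqref{poly}, the solution $\tilde q$ satisfies \eqref{avg} for all
$t\ge t_{j_0}$.

Since $\sigma$ is continuous in $(q,p,r)$, Lemmas \ref{lem:minus} and
\ref{lem:plus} give
\[
\sigma(\tilde q)=-e^{2\pi i\alpha}\rho=\sigma\big(q(\,\cdot\,;\kappa)\big).
\]
As $|\rho|>1$, Lemma \ref{lem:unique} shows that $\tilde q=q(\,\cdot\,;\kappa)$.
Now $2x/(q+\frac23x)=-3v$, so the first estimate in \eqref{avg} is \eqref{strong}.
Taking reciprocals where $|2\cos\vartheta+1|\ge\varepsilon$, we obtain
\eqref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}

The negative poles of $q$ are the zeros of $v$. By \eqref{avg}, for a large
constant $C$, all large zeros lie in the intervals
$|\vartheta-2\pi n\mp2\pi/3|\le C/n$, and $v$ changes sign on each of these
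intervals. On them $\dot v=2\sqrt3\sin\vartheta+O(t^{-1})$ does not vanish. So
each contains exactly one pole $a_n^\pm$, which is simple, and
\[
\frac{(a_n^\pm)^2}{\sqrt3}=2\pi n\pm\frac{2\pi}3-\psi+b\ln(12\pi n)
+O\Big(\frac{\ln n}n\Big).
\]
Taking the negative square root gives \eqref{poles}. \qed

\appendix
\section{Auxiliary results}

\subsection{Parabolic cylinder functions}

For any complex $\nu$, the functions $D_\nu(\pm z)$ and $D_{-\nu-1}(\pm iz)$ solve
$w''=(z^2/4-\nu-\frac12)w$. We use the following formulas from
\cite[\S\S12.2, 12.9]{NIST}, in which $W(f,g)=fg'-f'g$:
\begin{gather}
D_\nu(z)\sim z^\nu e^{-z^2/4},\qquad z\to\infty,\quad|\arg z|<3\pi/4,
\label{Dasy}\\
W\big(D_\nu(z),D_\nu(-z)\big)=\frac{\sqrt{2\pi}}{\Gamma(-\nu)},\qquad
W\big(D_\nu(z),D_{-\nu-1}(\pm iz)\big)=e^{\mp\pi i(\nu+1)/2}.\label{W}
\end{gather}

\subsection{A Liouville-Green lemma}

The next lemma is a simple form of Olver's error bound \cite[Chapter 6]{Olv}.

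\begin{lem}\label{lem:LG}
Let $\ell$ be the ray $\{\tau e^{i\gamma}:\tau\ge0\}$, and let $F_n$ be continuous
functions on $\ell$ that converge to $F$ uniformly on bounded sets. Let $S_n$ be
holomorphic near $\ell\cap\{|\xi|\ge T\}$, and put $f_n=S_n'$. Suppose that on
this part of $\ell$ we have $S_n\to S$ and $f_n\to f$ pointwise, and
\begin{equation}\label{hyp}
\Re(e^{i\gamma}f_n)\ge\frac{|\xi|}C,\qquad|f_n'|\le C,\qquad
|f_n''|+|F_n-f_n^2|\le\frac C{|\xi|},
\end{equation}
with $C,T>0$ independent of $n$. Take $|\arg f_n+\gamma|<\pi/2$. Then $w''=F_nw$
has a solution $w_n\sim f_n^{-1/2}e^{-S_n}$ as $\xi\to\infty$ on $\ell$, and every
solution that decays on $\ell$ is a multiple of $w_n$. As $n\to\infty$, $w_n(0)$
and $w_n'(0)$ tend to $w(0)$ and $w'(0)$, where $w$ is the solution of $w''=Fw$
with $w\sim f^{-1/2}e^{-S}$.
\end{lem}

\begin{proof}
Omit the index $n$ for the moment. The function $w=f^{-1/2}e^{-S}E$ solves
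$w''=Fw$ if
\[
E(\xi)=1+\frac12\int_\xi^\infty\big(1-e^{2S(\xi)-2S(s)}\big)\,\Omega(s)E(s)\,ds,
\qquad \Omega=\frac{F-f^2-f^{1/2}(f^{-1/2})''}f .
\]
By \eqref{hyp}, $\Re S$ increases along $\ell$ and $\Omega=O(\xi^{-2})$. Iteration
therefore gives a solution with $E=1+O(\xi^{-1})$ and $E'=O(f/\xi)$ for
$|\xi|\ge T$, uniformly in $n$. The second solution $w\int w^{-2}$ is asymptotic
to $\frac12f^{-1/2}e^{S}$ and grows, which gives the uniqueness statement.

The values $w_n(Te^{i\gamma})$ and $w_n'(Te^{i\gamma})$ are bounded. So every
subsequence of $w_n$ has a further subsequence that converges, with first
derivatives, on bounded parts of $\ell$. The limit solves $w''=Fw$ and equals
$f^{-1/2}e^{-S}(1+O(\xi^{-1}))$, which determines it.
\end{proof}

\end{document}
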